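\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{lgrthm}[proposition]{Algorithm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lone}{\mathbf{L^1}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\dt}{{\Delta t}}
\newcommand{\dx}{{\Delta x}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tv}{TV}
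\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{Sharp convergence rates for a multi-lane traffic flow model\\ with discontinuous flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the $\Lone$ convergence rate of the Godunov scheme for the multi-lane traffic model of Goatin and Rossi, in which the speed laws and the number of lanes jump at a point. For initial data of bounded variation and arbitrary bell-shaped Lipschitz fluxes, the error is $O(\dx^{1/3})$. This cannot be improved, even for one lane and concave fluxes of class $\mathbf{C^\infty}$. If each flux has a single critical point, of finite order, the error is $O(\dx^{1/2})$, which is again optimal. The second case includes all uniformly concave $\mathbf{C^2}$ fluxes. It rests on the fact that the total variation of the solution, which can blow up, is integrable in time.

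\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35L65, 65M15, 65M08, 90B20.

\medskip
\noindent\textit{Keywords:} multi-lane traffic flow; discontinuous flux; Godunov scheme; optimal error estimate.
\end{abstract}

\section{Introduction}

Traffic on a road with several lanes can be described by one Lighthill--Whitham--Richards equation per lane, coupled through lane-changing terms~\cite{HR}. Goatin and Rossi~\cite{GR} let the speed laws and the number of lanes jump at a point, so as to model simple junctions. Their main theorem states that a Godunov scheme with operator splitting converges for initial data of bounded variation. The proof is by compactness and gives no rate.

When the flux does not depend on $x$, monotone schemes converge with order $1/2$~\cite{Kuz}, and this order is optimal~\cite{Sabac,TT}. The argument uses translation invariance and a bound on the total variation. A discontinuous flux destroys both: the total variation can blow up at the interface~\cite{ADGG}. See~\cite{AT,GJP} for the regularity that survives and~\cite{KT} for quantitative compactness estimates.

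Rates are known in several special cases. Badwaik and Ruf~\cite{BR} obtained order $1/2$ for strictly monotone fluxes. Ghoshal, Towers and Vaidya~\cite{GTV} obtained it for a class of fluxes $g(\beta(x,u))$ for which the total variation stays bounded. Nonlocal multi-lane models with smooth dependence on $x$ are treated in~\cite{AHV}. The work closest to ours is that of Canc\`es and Seguin~\cite{CS}, on a single bell-shaped flux with a constraint at $x=0$. They prove order $1/3$, and order $1/2$ provided the numerical densities next to the constraint have uniformly bounded variation in time. They also discuss a conditional extension to discontinuous fluxes. As pointed out in~\cite[\S~1]{GTV}, order $1/2$ was not known for general $\BV$ data and non monotone fluxes, even with a single discontinuity. We show that it fails in general, and that it holds for all uniformly concave $\mathbf{C^2}$ fluxes.

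We study the Cauchy problem
\begin{equation}\label{eq:M}
\partial_t\rho_j+\partial_x f_j(x,\rho_j)=G_j(x,\brho),\qquad \rho_j(0,x)=\rho_{o,j}(x),\qquad j=1,\dots,M,
\end{equation}
where $\brho=(\rho_1,\dots,\rho_M)$, and $(f_j,G)$ equals $(f_{\ell,j},G_\ell)$ for $x<0$ and $(f_{r,j},G_r)$ for $x>0$. We write $|\cdot|$ for the $\ell^1$ norm of $\R^M$ and $\|\cdot\|$ for the norm of $\Lone(\R)$. The following assumptions hold throughout, for $d=\ell,r$ and $j=1,\dots,M$.
\begin{itemize}
\item[\bf(f)] $f_{d,j}$ is $\mathcal V$-Lipschitz on $[0,1]$ and vanishes at $0$ and $1$. For some $\theta_d^j\in\,]0,1[$, it is non decreasing on $[0,\theta_d^j]$ and non increasing on $[\theta_d^j,1]$. We extend it by zero to $\R$.
\item[\bf(G)] $G_d\colon[0,1]^M\to\R^M$ is $L$-Lipschitz, with $G_{d,j}(\bu)\ge0$ if $u_j=0$ and $G_{d,j}(\bu)\le0$ if $u_j=1$.
\item[\bf(o)] $\brho_o\colon\R\to[0,1]^M$ has finite total variation and $G(\cdot,\brho_o)\in\Lone(\R;\R^M)$.
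\end{itemize}
The model of~\cite{GR} has $f_{d,j}(u)=u\,v_{d,j}(u)$, with $v_{d,j}\in\mathbf{C^1}$ decreasing and $v_{d,j}(1)=0$. The bell shape in {\bf(f)} is needed there too, since it makes the numerical flux monotone. The source is $G_{d,j}=S_{d,j-1}-S_{d,j}$, where
\[
S_{d,j}=\bigl(v_{d,j+1}(\rho_{j+1})-v_{d,j}(\rho_j)\bigr)^+\rho_j-\bigl(v_{d,j+1}(\rho_{j+1})-v_{d,j}(\rho_j)\bigr)^-\rho_{j+1}
\]
if lanes $j$ and $j+1$ communicate, and $S_{d,j}=0$ otherwise. It satisfies {\bf(G)}. Missing lanes are represented by fictive ones, which are empty for $x<0$, full for $x>0$, and do not communicate with the active lanes. As $|S_{d,j}|$ is bounded by a multiple of $\rho_j+\rho_{j+1}$, assumption {\bf(o)} holds for the data of~\cite{GR}, namely $\BV$ data with finite mass on the active lanes.

The demand, the supply and the interface flux are
\begin{gather*}
D_{d,j}(u)=f_{d,j}(\min\{u,\theta_d^j\}),\qquad \Sigma_{d,j}(u)=f_{d,j}(\max\{u,\theta_d^j\}),\\
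F_j^*(u,w)=\min\{D_{\ell,j}(u),\,\Sigma_{r,j}(w),\,\bar F_j\}.
\end{gather*}
In~\cite{GR}, $\bar F_j=+\infty$. We allow any constant $\bar F_j\in[0,+\infty]$, which covers constant flux constraints and the $(A,B)$-connections of~\cite{AMG}. Set $q_j(x,u,c)=\sgn(u-c)\,(f_j(x,u)-f_j(x,c))$ and
\[
\mathcal R_j(c_\ell,c_r)=|f_{\ell,j}(c_\ell)-F_j^*(c_\ell,c_r)|+|f_{r,j}(c_r)-F_j^*(c_\ell,c_r)|.
\]
We use adapted entropy inequalities with a remainder, in the spirit of~\cite{AKR}.

\begin{definition}\label{def:sol}
A map $\brho\colon[0,T]\times\R\to[0,1]^M$ with $\brho-\brho_o\in\mathbf{C^0}([0,T];\Lone)$ and $\brho(0)=\brho_o$ is an \emph{entropy solution} to~\eqref{eq:M} if
\begin{multline}\label{eq:ent}
\Bigl[\int_\R|\rho_j(s,\cdot)-c|\,\phi\dd x\Bigr]_{s=s_1}^{s=s_2}\\
\le\int_{s_1}^{s_2}\Bigl\{\int_\R\bigl(q_j(x,\rho_j,c)\,\phi'+\sgn(\rho_j-c)\,G_j(x,\brho)\,\phi\bigr)\dd x+\mathcal R_j(c_\ell,c_r)\,\phi(0)\Bigr\}\dd s
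\end{multline}
for all $j$, all $0\le s_1\le s_2\le T$, all compactly supported Lipschitz functions $\phi=\phi(x)\ge0$, and all $c=c_\ell\mathbf 1_{x<0}+c_r\mathbf 1_{x>0}$ with $c_\ell,c_r\in\R$.
\end{definition}

\begin{remark}
For $c_\ell=c_r=c$ and $\bar F_j=+\infty$, this is the inequality derived in the convergence proof of~\cite{GR}, before $\mathcal R_j(c,c)$ is replaced by $|f_{r,j}(c)-f_{\ell,j}(c)|$. The two quantities agree if $\theta_r^j\le\theta_\ell^j$, for instance. They differ if the maxima are strict and the fluxes cross at some $c\in\,]\theta_\ell^j,\theta_r^j[$, and for this reason we keep $\mathcal R_j$. In all cases our solution is the limit function of~\cite{GR}, since the scheme is the same.
\end{remark}

Our main result, Theorem~\ref{thm:main}, bounds the error by $C\dx^{1/3}$ with no further assumption. It improves the bound to $C\dx^{1/2}$ under the following condition.
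\begin{itemize}
\item[\bf(H)] For each $f=f_{d,j}$, with $\theta=\theta_d^j$, there is an integer $p\ge1$ such that $f\in\mathbf{C^{p+1}}([0,1])$, $f'\ne0$ on $[0,1]\setminus\{\theta\}$, and $f'(\theta)=\dots=f^{(p)}(\theta)=0\ne f^{(p+1)}(\theta)$.
\end{itemize}
This holds for $\mathbf{C^2}$ fluxes with $f''<0$, such as those of all the examples in~\cite{GR}, and for all non zero concave fluxes that are real analytic on $[0,1]$. No relation between the left and right fluxes is required. Each exponent is optimal in its class. We do not claim that {\bf(H)} is necessary for order $1/2$: for a flux with a second critical point, such as $u(1-u)^2$, we only prove order $1/3$.

Section~\ref{sec:err} contains the a priori bounds and the proof of the error estimates. Section~\ref{sec:opt} gives the examples which show that they are sharp.

\section{Error estimates}\label{sec:err}

Write $h=\dx$, $x_k=kh$ and $I_k=[x_k,x_{k+1}[$ for $k\in\Z$. Thus the edge $x_k$ separates the cells $k-1$ and $k$, and the interface is the edge $x_0$. Sequences are identified with functions that are constant on each $I_k$. Let $\dt=\lambda h$ and $t^n=n\dt$, with $\lambda$ fixed and
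\begin{equation}\label{eq:cfl}
\lambda\mathcal V\le\tfrac12,\qquad L\dt\le1,\qquad h\le\tfrac14.
\end{equation}
The numerical flux at $x_k$ is that of~\cite{AJG}:
\[
F_{j,0}(\bu)=F_j^*(u_{j,-1},u_{j,0}),\qquad F_{j,k}(\bu)=\min\{D_{d,j}(u_{j,k-1}),\,\Sigma_{d,j}(u_{j,k})\}\quad(k\ne0),
\]
with $d=\ell$ for $k<0$ and $d=r$ for $k>0$. Recall that $\min\{D(u),\Sigma(w)\}$ is the Godunov flux. It equals $\min_{[u,w]}f$ if $u\le w$ and $\max_{[w,u]}f$ otherwise. Set $(\mathcal A\bu)_{j,k}=(F_{j,k+1}(\bu)-F_{j,k}(\bu))/h$. The scheme of~\cite{GR} then reads as follows.

\begin{lgrthm}\label{alg}
Let $\brho^0$ be the sequence of the cell averages of $\brho_o$. For $n\ge0$, set
\[
\brho^{n+1/2}=\brho^n-\dt\,\mathcal A\brho^n,\qquad \brho^{n+1}=\brho^{n+1/2}+\dt\,G(\cdot,\brho^{n+1/2}),
\]
and $\brho_\Delta(t)=\brho^n$ for $t\in[t^n,t^{n+1}[$.
\end{lgrthm}

We write $\brho^{n+1}=\mathcal T\brho^n$. The letter $C$ denotes constants that depend only on $M$, $T$, $\mathcal V$, $L$, $\lambda$, $\tv(\brho_o)$ and $\|G(\cdot,\brho_o)\|$. Where {\bf(H)} is assumed, they may also depend on the fluxes. Notice that $|G|\le C$, by {\bf(G)}.

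\subsection{\texorpdfstring{$\Lone$}{L1} continuity in time}

We first replace Algorithm~\ref{alg} by the semi-discrete scheme
\begin{equation}\label{eq:ode}
\dot\bu=-\mathcal A\bu+G(\cdot,\bu),\qquad\bu(0)=\brho^0,\qquad t\in[0,T+1].
\end{equation}
Estimate~\eqref{eq:lip} below is the analogue of the time continuity estimate in~\cite{GR}. Estimate~\eqref{eq:chernoff} is a version of Chernoff's $\sqrt n$ lemma~\cite{Chernoff}.

\begin{lemma}\label{lem:time}
The functions $\brho_\Delta$ and $\bu$ are well defined and take values in $[0,1]^M$. Moreover,
\begin{align}
\label{eq:lip}
\|\dot\bu(t)\|+\|G(\cdot,\bu(t))\|+\|\mathcal A\bu(t)\|&\le C&&\text{for }t\le T+1,\\
\label{eq:chernoff}
\|\brho_\Delta(t)-\bu(t)\|&\le C\sqrt h&&\text{for }t\le T.
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eq:cfl}, on each lane the map $I-\dt\,\mathcal A$ is order preserving and conservative, and it fixes the constants $0$ and $1$. Hence it preserves the range $[0,1]$, and it increases neither $\|(u-w)^+\|$ nor $\|u-w\|$, see~\cite{CM}. By {\bf(G)} we have $-Lu_j\le G_{d,j}(\bu)\le L(1-u_j)$, so the second step preserves the range as well. Thus $\mathcal T$ is $(1+L\dt)$-Lipschitz for $\|\cdot\|$.

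Assumption {\bf(o)} gives $\|\mathcal A\brho^0\|+\|G(\cdot,\brho^0)\|\le C$. Therefore $\|\brho^{n+1}-\brho^n\|\le C\dt$ for $t^n\le T+1$, with a constant that remains valid when $\dt$ is decreased. For fixed $h$, \eqref{eq:ode} is a Lipschitz differential equation in $\brho^0+\ell^1$, and its solution is the limit of the scheme as $\dt\to0$. This gives the range of $\bu$ and the bound on $\dot\bu$. The other two bounds in~\eqref{eq:lip} follow.

Now $\dt\,\dot\bu=\mathcal T\bu-\bu$ up to an error of norm at most $L\dt^2\|\mathcal A\bu\|\le C\dt^2$. By Duhamel's formula, $d_n(t)=\|\bu(t)-\brho^n\|$ satisfies $d_0(t)\le Ct$ and, for $n\ge1$ and $t^n\le T$,
\[
d_n(t)\le Ct^ne^{-t/\dt}+\int_0^te^{-(t-s)/\dt}\bigl[(1+L\dt)\,d_{n-1}(s)+C\dt^2\bigr]\frac{\dd s}{\dt}.
\]
Let $N_t$ be a Poisson random variable with mean $t/\dt$, and set $e_n(t)=\dt\,\mathbb E|N_t-n|$. Then $e_0(t)=t$, $e_n(0)=t^n$ and $\dt\,\dot e_n+e_n=e_{n-1}$. By induction, $d_n(t)\le C(1+L\dt)^n(e_n(t)+n\dt^2)$. Since $e_n(t^n)\le\dt\sqrt n\le\sqrt{T\dt}$, this and~\eqref{eq:lip} imply~\eqref{eq:chernoff}.
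\end{proof}

From now on we drop the lane index whenever possible, so that~\eqref{eq:ode} reads
\[
h\,\dot u_k=F_k-F_{k+1}+h\,g_k,
\]
where $g_k$ is the value of $G_j(\cdot,\bu)$ on $I_k$. The symbols $f$, $D$, $\Sigma$, $q$, $\theta$ refer to the side of the interface on which the cell under consideration lies. Relations involving time derivatives hold for a.e.~$t$.

The reflection $(x,u)\mapsto(-x,1-u)$ turns the fluxes into $f(1-\cdot)$. It preserves the scheme and all our assumptions, and it exchanges the two half lines, as well as demand and supply.

\subsection{Spatial \texorpdfstring{$\BV$}{BV} bounds}

The decreasing waves that leave $x_k$ to the right and to the left are measured by
\[
r_k=(F_k-f(u_k))^+=(F_k-D(u_k))^+,\qquad l_k=(F_k-f(u_{k-1}))^+=(F_k-\Sigma(u_{k-1}))^+.
\]
For $k\ne0$ we have
\begin{equation}\label{eq:rl}
r_k=(D(u_{k-1})-D(u_k))^+,\qquad l_k=(\Sigma(u_k)-\Sigma(u_{k-1}))^+.
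\end{equation}
Let $\Theta(u)=\int_0^u|f'(v)|\dd v$ be the singular mapping. The second estimate below is the local bound of~\cite{BGKT,GR}.

\begin{lemma}\label{lem:bv}
For $t\le T+1$ and $0<s\le1$,
\[
\sum_{k\ne0}|\Theta(u_k)-\Theta(u_{k-1})|\le C,\qquad\sum_{|x_k|\ge s}|u_k-u_{k-1}|\le\frac Cs.
\]
\end{lemma}

\begin{proof}
Since $F_{k+1}\le D(u_k)$ and $F_{k-1}\le\Sigma(u_{k-1})$, we have $r_k\le(F_k-F_{k+1})^+$ and $l_k\le(F_k-F_{k-1})^+$. Hence $\sum_k(r_k+l_k)\le C$, by~\eqref{eq:lip}. For $k\ne0$, \eqref{eq:rl} gives $r_k+l_k=(\Theta(u_{k-1})-\Theta(u_k))^+$. The bounded sequence $\Theta(u_k)$ thus has bounded negative variation on each half line, which proves the first estimate.

Set $\psi_k=\min\{1,|x_k|/s\}$, $\sigma_k=\sgn(u_k-u_{k-1})$ and $V=\sum_{j,k}\psi_k|u_k-u_{k-1}|$. Since $\psi_0=0$, summation by parts yields
\[
\dot V\le\frac1h\sum_{j,k}(\psi_k\sigma_k-\psi_{k+1}\sigma_{k+1})(F_k-F_{k+1})+LV.
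\]
The first factor differs by at most $h/s$ from $\min\{\psi_k,\psi_{k+1}\}(\sigma_k-\sigma_{k+1})$, which vanishes for $k=-1,0$. For the other $k$ we have $(\sigma_k-\sigma_{k+1})(F_k-F_{k+1})\le0$. Indeed, if $\sigma_k>\sigma_{k+1}$, then $u_k\ge u_{k\pm1}$ and $F_k\le f(u_k)\le F_{k+1}$, and the opposite case is symmetric. Hence $\dot V\le C/s+LV$, and Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Discrete entropy inequalities}

Let $z_k^\pm(t)$ be the following Riemann traces at $x_k$. For $k\ne0$, $z_k^-=z_k^+$ is the smallest point between $u_{k-1}$ and $u_k$ at which $f=F_k$. At the interface:
\begin{itemize}
\item $z_0^-=\min\{u_{-1},\theta_\ell\}$ if $F_0=D_\ell(u_{-1})$, and otherwise $z_0^-$ is the smallest root of $f_\ell=F_0$ in $[\theta_\ell,1]$;
\item $z_0^+=\max\{u_0,\theta_r\}$ if $F_0=\Sigma_r(u_0)$, and otherwise $z_0^+$ is the smallest root of $f_r=F_0$ in $[0,\theta_r]$.
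\end{itemize}
The three numbers $D_\ell(z_0^-)$, $\Sigma_r(z_0^+)$, $\bar F$ are at least $F_0$, and one of them equals $F_0$. Therefore
\begin{equation}\label{eq:germ}
\mathcal R(z_0^-,z_0^+)=0.
\end{equation}
Set $W(t)=2+\sum_j\sum_{k\ne0}|u_{j,k}(t)-u_{j,k-1}(t)|$, which is bounded for fixed $h$. By construction and Lemma~\ref{lem:bv},
\begin{align}
\label{eq:zW}
\sum_k\bigl(|u_k-z_k^+|+|z_{k+1}^--u_k|\bigr)&\le W,\\
\label{eq:zTheta}
\sum_k\bigl(|\Theta(u_k)-\Theta(z_k^+)|+|\Theta(z_{k+1}^-)-\Theta(u_k)|\bigr)&\le C.
\end{align}
Recall that $q(a,c)=q(c,a)$ and
\begin{equation}\label{eq:q}
q(b,c)-q(a,c)=\int_a^b\sgn(v-c)f'(v)\dd v.
\end{equation}
With these traces, the usual cell entropy inequality of the Godunov scheme holds also in the two cells next to the interface.

\begin{lemma}\label{lem:cell}
For all $k\in\Z$ and $c\in\R$,
\begin{equation}\label{eq:cell}
h\frac{\mathrm d}{\mathrm dt}|u_k-c|\le q(z_k^+,c)-q(z_{k+1}^-,c)+h\sgn(u_k-c)\,g_k.
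\end{equation}
\end{lemma}

\begin{proof}
Write $a=z_k^+$, $b=z_{k+1}^-$ and $\sigma=\sgn(u_k-c)$. In all cases, $F_k=f(a)$ is the Godunov flux of the pair $(a,u_k)$, and $F_{k+1}=f(b)$ is that of $(u_k,b)$. If $\sgn(b-c)\ne\sigma$, then $c$ lies between $u_k$ and $b$. On this interval $f(b)$ is the minimum of $f$ if $u_k<b$, and the maximum if $u_k>b$. Hence $q(b,c)\le\sigma(f(b)-f(c))$. In the same way $q(a,c)\ge\sigma(f(a)-f(c))$. Subtracting, $\sigma(F_k-F_{k+1})\le q(a,c)-q(b,c)$.
\end{proof}

\begin{proposition}\label{prop:ex}
Along a sequence $h\to0$, $\bu$ converges in $\mathbf{C^0}([0,T];\mathbf{L^1_{loc}})$ to an entropy solution to~\eqref{eq:M}.
\end{proposition}

\begin{proof}
By~\eqref{eq:lip} and Lemma~\ref{lem:bv}, a sequence converges in this topology, and a.e., to some $\brho$ with $\brho(0)=\brho_o$ and $\|\brho(t)-\brho(s)\|\le C|t-s|$. Regard the function $c$ of Definition~\ref{def:sol} as a sequence, and set $\sigma_k=\sgn(u_k-c_k)$ and $\mathcal F_k=F_k(u\vee c)-F_k(u\wedge c)$. The monotonicity of the numerical flux gives
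\[
\sigma_k\bigl(F_k(u)-F_k(c)\bigr)\le\mathcal F_k\le\sigma_{k-1}\bigl(F_k(u)-F_k(c)\bigr).
\]
Therefore
\[
h\frac{\mathrm d}{\mathrm dt}|u_k-c_k|+\mathcal F_{k+1}-\mathcal F_k\le|F_{k+1}(c)-F_k(c)|+h\,\sigma_kg_k.
\]
The first term on the right vanishes unless $k\in\{-1,0\}$, and these two contributions add up to $\mathcal R(c_\ell,c_r)$. For $k\ne0$ we have $|\mathcal F_k-q(u_k,c_k)|\le2\mathcal V|u_k-u_{k-1}|$, and $hW\to0$ uniformly by Lemma~\ref{lem:bv}. Multiply by $\phi(x_k)$, sum by parts, integrate in time and let $h\to0$. We obtain~\eqref{eq:ent} whenever $\{\rho_j=c\}$ is a null set, hence for $c_\ell$ and $c_r$ outside a countable set. For a general $c$, approximate from above and from below, and average the two limit inequalities.
\end{proof}

\subsection{Total variation up to the interface}

In this subsection we assume {\bf(H)} and prove that $W$ is bounded in $\Lone(0,T+1)$. The first step shows that few decreasing waves with speed away from zero can cross a given edge. It is a discrete relative of the bounds on the time variation of the flux in~\cite{DMS}. For $k\ne0$, set
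\[
w_k=(u_{k-1}-u_k)^+,\qquad m_k=\max\{|u_{k-1}-\theta|,|u_k-\theta|\}.
\]

\begin{lemma}\label{lem:cross}
For all $k\in\Z$,
\begin{equation}\label{eq:cross}
\int_0^{T+1}\bigl(f'(u_k)^+\,r_k+f'(u_{k-1})^-\,l_k\bigr)\dd t\le Ch.
\end{equation}
Consequently, for $k\ne0$ and $\eta>0$,
\begin{equation}\label{eq:high}
\int_0^{T+1}w_k\,\mathbf 1_{m_k\ge\eta}\dd t\le Ch\,\eta^{-2p}.
\end{equation}
\end{lemma}

\begin{proof}
Set $R_k=(F_k-D(u_k)+hg_k)^+$ and $P_k=f'(u_k)^+R_k/h$. We claim that
\begin{equation}\label{eq:R}
\dot R_k\le P_{k-1}-P_k+h|\dot g_k|.
\end{equation}
This is clear a.e.~on $\{R_k=0\}$. For every $i$ we have $h\dot u_i\ge F_i-D(u_i)+hg_i$, with equality if $F_{i+1}=D(u_i)$. Thus, where $R_k>0$, we get $h\dot u_k\ge R_k>0$, whence $\frac{\mathrm d}{\mathrm dt}D(u_k)\ge P_k$ and $\frac{\mathrm d}{\mathrm dt}\Sigma(u_k)\le0$. Almost everywhere, $\dot F_k$ is the derivative of any term that attains the minimum defining $F_k$. If this term is $D(u_{k-1})$, the case of equality above gives $\dot F_k\le P_{k-1}$. Otherwise $\dot F_k\le0$. This proves~\eqref{eq:R}.

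By~\eqref{eq:lip}, $\sum_iR_i\le\|\dot\bu\|\le C$ and $h\sum_i|\dot g_i|\le C$. Summing~\eqref{eq:R} over all indices up to $k$ and integrating, we find $\int_0^{T+1}P_k\dd t\le C$. Since $r_k\le R_k+Ch$, this bounds the first term in~\eqref{eq:cross}. The second follows by reflection.

By {\bf(H)}, $|f'(v)|\ge|v-\theta|^p/C$. If $w_k>0$, then $w_k\le2m_k$, and $m_k$ equals $\theta-u_k$ or $u_{k-1}-\theta$. In the first case $f'\ge m_k^p/C$ on $[u_k,u_k+w_k/4]$, so that $f'(u_k)^+r_k\ge m_k^{2p}w_k/C$. In the second case the same bound holds for $f'(u_{k-1})^-l_k$. This gives~\eqref{eq:high}.
\end{proof}

Waves with density close to $\theta$ are not controlled by~\eqref{eq:high}. For these we use the spreading of rarefactions, as in Oleinik's inequality. We count only the part of each jump that exceeds a summable threshold, with a weight that is small where~\eqref{eq:high} is effective.

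\begin{proposition}\label{prop:tv}
Under {\bf(H)}, we have $\int_0^{T+1}W(t)\dd t\le C$.
\end{proposition}

\begin{proof}
We work on one lane and on the edges $k\ge1$. The edges $k\le-1$ are treated by reflection. Put $y_k=u_k-\theta$, and write $D(y)$ for $D(\theta+y)$, so that $D'(y)=0$ for $y\ge0$. By {\bf(H)}, $yf''(\theta+y)/f'(\theta+y)\to p\ge1$ as $y\to0$. Hence $D'(y)/|y|^{1/2}$ is decreasing on some interval $[-\bar\eta,0[$, and it is Lipschitz on $[-\theta,-\bar\eta]$. It follows that $D$ is concave on $[-\bar\eta,+\infty[$, and that
\begin{equation}\label{eq:Dprime}
D'(Y)\le\Bigl(\frac{Y^-}{|y|}\Bigr)^{1/2}\bigl(D'(y)+C(Y-y)\mathbf 1_{y<-\bar\eta}\bigr)\qquad\text{for }-\theta\le y<0,\quad Y\ge y.
\end{equation}

\smallskip\noindent\textbf{Step 1: the functional.}
Let $\mu=\frac1{(2p+2)(8p+5)}$ and, for $k\ge1$,
\[
b_k=\frac1k\min\{x_k^\mu,x_k^{-1}\},\qquad\eta_k=x_k^{1/(2p+2)},\qquad\gamma_k(y)=\min\bigl\{1,(\eta_k/|y|)^{1/4}\bigr\}.
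\]
Set $b_0=b_1$ and $\gamma_0=\gamma_1$. For $k\ge1$ we then have
\begin{equation}\label{eq:par}
kb_k\le1,\qquad\frac{b_{k\pm1}}{b_k}\le1+\frac Ck,\qquad\frac{\gamma_{k\pm1}}{\gamma_k}\le1+\frac Ck,\qquad\Bigl(\frac{\eta_k}{x_k^\mu}\Bigr)^{1/4}=x_k^{(2p+1)\mu},
\end{equation}
and $\sum_{k\ge1}b_k\le C$. Define
\[
E_k=\Bigl(\int_{y_k+b_k}^{y_{k-1}-b_k}\gamma_k(y)\dd y\Bigr)^+,
\]
and call the edge $k$ \emph{steep} if $E_k>0$, that is, if $w_k>2b_k$. Notice that
\begin{equation}\label{eq:wE}
E_k\le w_k\le E_k+2b_k+w_k\mathbf 1_{m_k>\eta_k}.
\end{equation}
At a steep edge, $F_k-f(u_k)=r_k$ and $F_k-f(u_{k-1})=l_k$. Hence
\[
h\dot y_{k-1}\le r_{k-1}-l_k+hg_{k-1},\qquad h\dot y_k\ge r_k-l_{k+1}+hg_k.
\]
With $\gamma_k^\sharp=\gamma_k(y_{k-1}-b_k)$ and $\gamma_k^\flat=\gamma_k(y_k+b_k)$, we obtain
\begin{equation}\label{eq:Edot}
\frac{\mathrm d}{\mathrm dt}\sum_{k\ge1}E_k\le\sum_{k\text{ steep}}\Bigl\{\frac1h\bigl[\gamma_k^\sharp r_{k-1}-\gamma_k^\flat r_k\bigr]+\frac1h\bigl[\gamma_k^\flat l_{k+1}-\gamma_k^\sharp l_k\bigr]+\bigl[\gamma_k^\sharp g_{k-1}-\gamma_k^\flat g_k\bigr]\Bigr\}.
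\end{equation}
We show that each of the three sums has integral over $[0,t]$ at most $C+C\int_0^tW$.

\smallskip\noindent\textbf{Step 2: the transport terms.}
For $k\ge0$, let $A_k(y)=D(y+2b_k)-D(y)$ and $\hat r_k=(r_k-A_k(y_k))^+$. By~\eqref{eq:rl}, for $k\ge1$ we have $\hat r_k=(D(y_{k-1})-D(y_k+2b_k))^+$. This vanishes unless $k$ is steep, in which case $r_k=A_k(y_k)+\hat r_k$. Use $r_{k-1}\le A_{k-1}(y_{k-1})+\hat r_{k-1}$ and shift the index in the terms containing $\hat r_{k-1}$. We get
\begin{equation}\label{eq:B}
\sum_{k\text{ steep}}\bigl[\gamma_k^\sharp r_{k-1}-\gamma_k^\flat r_k\bigr]\le\gamma_1^\sharp\hat r_0+\sum_{k\text{ steep}}B_k,
\end{equation}
where, writing $Y=y_{k-1}$ and $y=y_k$,
\[
B_k=\gamma_k^\sharp A_{k-1}(Y)-\gamma_k^\flat A_k(y)+(\gamma_{k+1}^\sharp-\gamma_k^\flat)\,\hat r_k.
\]

Fix a steep edge. If $y\ge-2b_k$, then $Y>0$ and $A_{k-1}(Y)=\hat r_k=0$, so $B_k\le0$. Suppose now that $y<-2b_k$, and put $\bar w=\min\{w_k,|y|\}=|y|-Y^-$, so that $\bar w>2b_k$. The function $\gamma_k(y)$ is non increasing in $|y|$, while $|y|^{1/4}\gamma_k(y)$ is non decreasing in $|y|$. Together with~\eqref{eq:par}, this gives
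\[
\gamma_{k+1}^\sharp\le\Bigl(1+\frac Ck\Bigr)\gamma_k^\flat,\qquad\text{and}\qquad\gamma_k^\sharp\le\Bigl(\frac{|y|}{|Y|}\Bigr)^{1/4}\gamma_k^\flat\quad\text{if }Y<0.
\]
Apply~\eqref{eq:Dprime} to the pairs $(y+v,Y+v)$ with $0\le v\le2b_{k-1}$ and $Y+v<0$, for which $|Y+v|/|y+v|\le|Y|/|y|$. Integrating in $v$,
\[
A_{k-1}(Y)\le\Bigl(\frac{Y^-}{|y|}\Bigr)^{1/2}\bigl(A_{k-1}(y)+Cb_kw_k\mathbf 1_{y<-\bar\eta}\bigr).
\]
Since $(Y^-/|y|)^{1/4}\le1-\bar w/(4|y|)$, we arrive at
\begin{equation}\label{eq:Bk}
B_k\le\gamma_k^\flat\Bigl[-\frac{\bar w}{4|y|}A_k(y)+\bigl(A_{k-1}(y)-A_k(y)\bigr)^++\frac Ck\hat r_k+Cb_kw_k\mathbf 1_{y<-\bar\eta}\Bigr].
\end{equation}

We draw two consequences. First, $D$ is Lipschitz and $b_k\le\min\{w_k,1/k\}$, so that
\[
B_k\le C\gamma_k^\flat\,w_k/k.
\]
Second, if $y\ge-\bar\eta$, concavity gives $D'\le A_k(y)/(2b_k)$ on $[y+2b_k,+\infty[$. In this case $\hat r_k\le A_k(y)\bar w/(2b_k)$ and $A_{k-1}(y)-A_k(y)\le CA_k(y)/k$. As $\bar w>2b_k$, \eqref{eq:Bk} yields
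\[
B_k\le\gamma_k^\flat A_k(y)\,\bar w\Bigl(\frac C{kb_k}-\frac1{4|y|}\Bigr).
\]
Hence there is $c_0\in\,]0,\bar\eta]$, independent of $h$ and $k$, such that $B_k\le0$ whenever $|y|\le c_0kb_k$.

For $x_k>1$, the first consequence gives $B_k/h\le Cw_k$. For $x_k\le1$, $B_k$ can be positive only if $|y|>c_0x_k^\mu$ and $|y+b_k|\ge|y|/2$. Then $\gamma_k^\flat\le Cx_k^{(2p+1)\mu}$ by~\eqref{eq:par}, and~\eqref{eq:high} gives
\[
\frac1h\int_0^{T+1}B_k^+\,\mathbf 1_{k\text{ steep}}\dd t\le\frac Ck\,x_k^{(2p+1)\mu}\,x_k^{-2p\mu}=Cb_k,
\]
which is summable.

It remains to bound the boundary term in~\eqref{eq:B}. Since $r_0\le D(0)-D(y_0)$, we have $\hat r_0=0$ unless $y_0<-2b_1=-2h^\mu$. In that case $\gamma_1^\sharp\le h^{(2p+1)\mu}\le Cf'(u_0)$. By~\eqref{eq:cross}, $h^{-1}\int_0^{T+1}\gamma_1^\sharp\hat r_0\dd t\le C$. This settles the first sum in~\eqref{eq:Edot}.

The second sum has the same form. Replace $D(y)$ by $\Sigma(\theta-y)$, take $(Y,y)=(-y_k,-y_{k-1})$, and exchange the roles of the edges $k-1$ and $k+1$. The argument applies unchanged, because $\gamma_k$ is even and~\eqref{eq:par} is symmetric in $k\pm1$. No boundary term appears.

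\smallskip\noindent\textbf{Step 3: the source term and conclusion.}
At a steep edge, $|\gamma_k^\sharp-\gamma_k^\flat|\le\eta_k^{-1}w_k\mathbf 1_{m_k>\eta_k}$, and $m_k>\eta_k$ forces $x_k<1$. By~\eqref{eq:high},
\begin{equation}\label{eq:src}
\sum_{k\ge1}\int_0^{T+1}\frac{w_k}{\eta_k}\mathbf 1_{m_k>\eta_k}\dd t\le Ch\sum_{0<x_k<1}x_k^{-\frac{2p+1}{2p+2}}\le C.
\end{equation}
Since $|g_k|\le C$ and $\sum_{k\ge1}|g_k-g_{k-1}|\le LW$, the third sum in~\eqref{eq:Edot} is also bounded as claimed.

Let $E$ be the sum of the $E_k$ over all lanes and both half lines. We have $E(0)\le\tv(\brho_o)$, and therefore $E(t)\le C+C\int_0^tW$. On each half line, the total variation of $u$ is at most $1+2\sum_kw_k$. Hence~\eqref{eq:wE} and~\eqref{eq:src} give $\int_0^tW\le C+2\int_0^tE$. Gronwall's lemma completes the proof.
\end{proof}

\subsection{Doubling of the time variable}

Fix any entropy solution $\brho$, and set $e(s,t)=\|\brho(s)-\bu(t)\|$ on $[0,T]\times[0,T+1]$. We adapt Kuznetsov's method~\cite{Kuz} by using two different approximations of $e$. One is differentiated only in $s$, and the other only in $t$.

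For bounded Borel functions $\Psi$ and $\Phi$, the notation $\partial_s\Psi+\partial_t\Phi\le Z$ means that there are bounded Borel functions $Z_1$, $Z_2$ with $Z_1+Z_2\le Z$ such that
\[
\Psi(s_2,t)-\Psi(s_1,t)\le\int_{s_1}^{s_2}Z_1(s,t)\dd s,\qquad\Phi(s,t_2)-\Phi(s,t_1)\le\int_{t_1}^{t_2}Z_2(s,t)\dd t
\]
for all $s_1\le s_2$, $t_1\le t_2$, $s$ and $t$.

\begin{lemma}\label{lem:kuz}
Suppose that $\partial_s\Psi+\partial_t\Phi\le Ce+a(t)$, $|\Psi-\Phi|\le b(t)$ and $|\Phi-e|\le\alpha$, where $a,b\ge0$ and $\alpha$ is a constant. Then, for $\tau\in[0,T]$ and $0<\delta\le1$,
\[
e(\tau,\tau)\le C\Bigl(h+\alpha+\delta+\int_0^{T+1}\Bigl(a(t)+\frac{b(t)}\delta\Bigr)\dd t\Bigr).
\]
\end{lemma}

\begin{proof}
Integration over $P=\{0\le s\le\tau,\ s\le t\le s+\delta\}$ gives
\[
\int_\tau^{\tau+\delta}\Psi(\tau,t)\dd t-\int_0^\delta\Psi(0,t)\dd t\le\int_0^\tau\bigl[(\Psi-\Phi)(s,t)\bigr]_{t=s}^{t=s+\delta}\dd s+\iint_P(Ce+a)\dd s\dd t.
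\]
On $P$ we have $|e(s,t)-e(s,s)|\le C\delta$ by~\eqref{eq:lip}, and so $|\Psi(s,t)-e(s,s)|\le b(t)+\alpha+C\delta$. Divide by $\delta$, use $e(0,0)\le Ch$, and apply Gronwall's lemma to $s\mapsto e(s,s)$.
\end{proof}

To construct a first pair $(\Psi,\Phi)$, we pull the two halves of the numerical solution apart and fill the gap with the interface traces. For $0<\eps\le1/2$ and $\xi\in[0,\eps]$, define $\bw^\xi$ on each lane by
\[
w^\xi(t,x)=u(t,x\mp\xi)\quad\text{if }\pm x>\xi,\qquad w^\xi(t,x)=z_0^\pm(t)\quad\text{if }0<\pm x\le\xi.
\]
Lemma~\ref{lem:bv}, with $s=\sqrt\eps$ and with $s=1$, gives
\begin{equation}\label{eq:transl}
\|\bw^\xi(t)-\bu(t)\|\le C\sqrt\eps,\qquad\|\bw^\xi(t)-\bu(t)\|_{\Lone(|x|\ge2)}\le C\eps.
\end{equation}

\begin{lemma}\label{lem:pair1}
Let $\chi\colon\R\to[0,1]$ be $1$-Lipschitz and $\alpha_\chi=\sup_{t,\xi}\|\bw^\xi(t)-\bu(t)\|_{\Lone(\supp\chi)}$. Set
\[
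\Psi_1(s,t)=\frac1\eps\int_0^\eps\!\!\int_\R\chi\,|\brho(s)-\bw^\xi(t)|\dd x\dd\xi,\qquad\Phi_1(s,t)=\frac1\eps\int_0^\eps\!\!\int_{|x|>\xi}\chi\,|\brho(s)-\bw^\xi(t)|\dd x\dd\xi.
\]
Then $\partial_s\Psi_1+\partial_t\Phi_1\le C(e+\alpha_\chi+\eps+h/\eps)$.
\end{lemma}

\begin{proof}
We describe the terms on $x>0$, those on $x<0$ being their mirror images. For $k\ge0$ let
\[
\pi_k=\frac1\eps\mathbf 1_{[x_k,x_k+\eps]},\qquad\phi_k=\frac1\eps\int_{I_k}\mathbf 1_{[y,y+\eps]}\dd y,
\]
and let $\phi_*(x)=(1-|x|/\eps)^+$. Then $\phi_k(0)=0$ and $\phi_k'=\pi_k-\pi_{k+1}$, while $\phi_*'=-\pi_0$ on $x>0$. Moreover,
\begin{equation}\label{eq:ker}
\|\pi_k-\phi_k/h\|+\|\pi_{k+1}-\phi_k/h\|\le4h/\eps.
\end{equation}
Cell $k$ contributes $\int\chi\phi_k|\rho-u_k|\dd x$ to both $\Psi_1$ and $\Phi_1$. In addition, $\Psi_1$ contains $\int\chi\phi_*|\rho-z_0^\pm|\dd x$, where $\pm$ is the sign of $x$.

For the $s$-derivative, apply~\eqref{eq:ent} with $c=u_k(t)$ and $\phi=\chi\phi_k$, and also with $(c_\ell,c_r)=(z_0^-(t),z_0^+(t))$ and $\phi=\chi\phi_*$. No remainder appears, by~\eqref{eq:germ}. For the $t$-derivative, apply~\eqref{eq:cell} with $c=\rho(s,x)$, multiply by $\chi\phi_k/h$ and integrate in $x$. All the series converge absolutely, because $e$ and $W$ are finite and the sources are integrable.

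The terms containing $\chi'$ are bounded by $C(e+\alpha_\chi)$. The two source terms of cell $k$ combine into $\int\chi\phi_k\sgn(\rho-u_k)(G_j(x,\brho)-g_k)\dd x$, and these sum to at most $L(e+\alpha_\chi)$. The source term with $\phi_*$ is at most $C\eps$. Since $z_k^-=z_k^+$ for $k\ge1$, the remaining terms on $x>0$ can be written as
\[
\sum_{k\ge0}\int\chi\Bigl\{\Bigl(\pi_k-\frac{\phi_k}h\Bigr)\bigl[q(u_k,\rho)-q(z_k^+,\rho)\bigr]+\Bigl(\pi_{k+1}-\frac{\phi_k}h\Bigr)\bigl[q(z_{k+1}^-,\rho)-q(u_k,\rho)\bigr]\Bigr\}\dd x.
\]
By~\eqref{eq:q}, $|q(b,\rho)-q(a,\rho)|\le|\Theta(b)-\Theta(a)|$. Hence this sum is at most $Ch/\eps$, by~\eqref{eq:ker} and~\eqref{eq:zTheta}.
\end{proof}

The gap makes $\Psi_1-\Phi_1$ of size $\eps$, which is too large for order $1/2$. The second pair involves no translation in space. It compares $\brho$ with the traces $z_k^\pm$ on the staggered grid, where the flux terms cancel. A small shift of the density is added to handle the source. Let
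\[
\Lambda_k(x)=\Bigl(1-\frac{|x-x_k|}h\Bigr)^+,\qquad z_k(t,x)=z_k^\pm(t)\ \text{ for }\pm(x-x_k)>0,\qquad\kappa_\xi(v)=(1-\eps)v+\xi.
\]
For $\xi\in[0,\eps]$, $\kappa_\xi$ maps $[0,1]$ into itself and moves points by at most $\eps$.

\begin{lemma}\label{lem:pair2}
Assume {\bf(H)}, and let $\psi\colon\R\to[0,1]$ be $1$-Lipschitz with support in $[-3,3]$. Set
\begin{align*}
\Psi_2(s,t)&=\sum_{j,k}\frac1\eps\int_0^\eps\!\!\int_\R\psi\,\Lambda_k\,|\rho_j(s)-\kappa_\xi(z_{j,k}(t))|\dd x\dd\xi,\\
\Phi_2(s,t)&=\sum_j\frac1\eps\int_0^\eps\!\!\int_\R\psi\,|\rho_j(s)-\kappa_\xi(u_j(t))|\dd x\dd\xi.
\end{align*}
Then $|\Psi_2-\Phi_2|\le ChW(t)$ and $\partial_s\Psi_2+\partial_t\Phi_2\le Ce+C(\eps+h/\eps)W(t)$.
\end{lemma}

\begin{proof}
We have $\sum_k\Lambda_k=1$ and, by~\eqref{eq:zW},
\begin{equation}\label{eq:stag}
\sum_k\int_\R\Lambda_k|z_k-u|\dd x\le hW.
\end{equation}
This proves the first claim.

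For the $s$-derivative, apply~\eqref{eq:ent} with $c=\kappa_\xi(z_k)$ and $\phi=\psi\Lambda_k$. A remainder appears only for $k=0$. It is at most $C\eps$, by~\eqref{eq:germ} and the Lipschitz continuity of $\mathcal R$. The terms containing $\psi'$ are bounded by $C(e+\eps+hW)$. On $I_k$, the terms containing $\Lambda_k'$ and $\Lambda_{k+1}'$ give the integrand
\begin{equation}\label{eq:flux2}
\frac\psi h\bigl[q(\kappa_\xi(z_{k+1}^-),\rho)-q(\kappa_\xi(z_k^+),\rho)\bigr]=(1-\eps)\frac\psi h\int_{z_k^+}^{z_{k+1}^-}\sgn(\kappa_\xi(v)-\rho)\,f'(\kappa_\xi(v))\dd v.
\end{equation}
For the $t$-derivative, apply~\eqref{eq:cell} with $c=(\rho(s,x)-\xi)/(1-\eps)$ and multiply by $(1-\eps)\psi/h$. By~\eqref{eq:q}, the resulting flux term on $I_k$ is the opposite of~\eqref{eq:flux2}, with $f'(v)$ in place of $f'(\kappa_\xi(v))$. As $f'$ is Lipschitz on $[0,1]$, the flux terms add up to at most $C\eps W$.

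The integrand of the source terms is
\[
\psi\sum_k\Lambda_k\sgn(\rho-\kappa_\xi(z_k))\,G_j(x,\brho)-(1-\eps)\,\psi\sgn(\rho-\kappa_\xi(u))\,G_j(x,\bu).
\]
Observe that
\[
\frac1\eps\int_0^\eps\bigl|\sgn(\rho-\kappa_\xi(z_k))-\sgn(\rho-\kappa_\xi(u))\bigr|\dd\xi\le\frac2\eps|z_k-u|.
\]
By~\eqref{eq:stag}, we may replace $z_k$ by $u$ at the cost $ChW/\eps$. What is left is at most $Le+C\eps$.
\end{proof}

\subsection{Convergence rates}

\begin{theorem}\label{thm:main}
Assume {\bf(f)}, {\bf(G)} and {\bf(o)}. Then problem~\eqref{eq:M} has a unique entropy solution $\brho$. Under~\eqref{eq:cfl}, the approximation $\brho_\Delta$ given by Algorithm~\ref{alg} satisfies
\begin{equation}\label{eq:third}
\sup_{t\in[0,T]}\|\brho_\Delta(t)-\brho(t)\|\le C\,\dx^{1/3}.
\end{equation}
If {\bf(H)} holds as well, then
\begin{equation}\label{eq:half}
\sup_{t\in[0,T]}\|\brho_\Delta(t)-\brho(t)\|\le C\,\dx^{1/2}\qquad\text{and}\qquad\int_0^T\tv(\brho(t))\dd t\le C.
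\end{equation}
\end{theorem}

\begin{proof}
Existence is Proposition~\ref{prop:ex}. Let $\brho$ be any entropy solution. By~\eqref{eq:chernoff}, it is enough to estimate $e(\tau,\tau)$.

Take $\chi\equiv1$ in Lemma~\ref{lem:pair1}. Then $|\Psi_1-\Phi_1|\le C\eps$. By~\eqref{eq:transl}, both $\alpha_\chi$ and $|\Phi_1-e|$ are at most $C\sqrt\eps$. Lemma~\ref{lem:kuz} gives
\[
e(\tau,\tau)\le C\Bigl(\sqrt\eps+\delta+\frac h\eps+\frac\eps\delta\Bigr).
\]
The choice $\eps=h^{2/3}$, $\delta=h^{1/3}$ proves~\eqref{eq:third}. In particular, every entropy solution is the limit of $\brho_\Delta$, whence uniqueness.

Assume now {\bf(H)}. Choose $\psi$ as in Lemma~\ref{lem:pair2} with $\psi=1$ on $[-2,2]$, and take $\chi=1-\psi$. Then $\Psi_1=\Phi_1$, and $\alpha_\chi\le C\eps$ by~\eqref{eq:transl}. The functions $\Psi=\Psi_1+\Psi_2$ and $\Phi=\Phi_1+\Phi_2$ satisfy the assumptions of Lemma~\ref{lem:kuz} with
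\[
a=C(\eps+h/\eps)W,\qquad b=ChW,\qquad\alpha=C\eps.
\]
By Proposition~\ref{prop:tv}, $e(\tau,\tau)\le C(\eps+\delta+h/\eps+h/\delta)$, and we choose $\eps=\delta=\sqrt h$. The bound on $\tv(\brho)$ follows from Proposition~\ref{prop:tv}, the lower semicontinuity of the total variation and Fatou's lemma.
\end{proof}

\section{Optimality of the rates}\label{sec:opt}

In this section $M=1$, $G=0$, $\bar F=+\infty$ and $T=1$.

\subsection{A flat maximum: the exponent \texorpdfstring{$1/3$}{1/3}}

Suppose that $f_r$ has an affine piece of small slope $\sigma$. An incoming wave of amplitude and wavelength $\sigma$ has total variation of order one. The interface turns it into a wave of amplitude one and wavelength $\sigma^2$, which fills a layer of width $\sigma$. Numerical diffusion erases this wave as soon as $h\gg\sigma^3$. We repeat this mechanism at infinitely many scales.

\begin{theorem}\label{thm:sharp}
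Let $\omega(h)>0$ satisfy $\omega(h)/h^{1/3}\to0$ as $h\to0$. There exist
\begin{itemize}
\item strictly decreasing speed laws $v_\ell,v_r\in\mathbf{C^\infty}([0,1])$ vanishing at $1$, whose fluxes $f_d(u)=u\,v_d(u)$ are concave with a unique maximum point,
\item a compactly supported datum $\rho_o\in\BV(\R;[0,1])$ and mesh sizes $h_n\to0$,
\end{itemize}
such that, for every $\lambda>0$ with $\lambda\mathcal V\le1/2$, the approximations with $\dx=h_n$ satisfy
\[
\lim_{n\to\infty}\frac{\|\rho_\Delta(1)-\rho(1)\|}{\omega(h_n)}=+\infty.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1: the fluxes.}
For $n\ge1$ let $m_n=\frac12-4^{-n}$, $d_n=4^{-n-1}$ and $J_n=[m_n-d_n,m_n+d_n]$, and let $J_0=\{0\}$. These sets are disjoint and approach $1/2$ from the left, with $\min J_1=3/16$. For $n\ge0$, choose a smooth non increasing function $\chi_n$ on $[0,1/2]$, equal to $1$ up to $\max J_n$ and to $0$ from $\min J_{n+1}$ on. We also ask that $\chi_0'(0)<0$. Set $\tau_1=1$ and $\tau_{n+1}=d_n\tau_n/n$.

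Choose $1=\sigma_0>\sigma_1>\dots$ tending to zero so fast that $\sum_n\sigma_n\|\chi_n\|_{\mathbf{C^n}}<+\infty$ and that, with $h_n=n\sigma_n^3/\tau_n$,
\begin{equation}\label{eq:choice}
n\sigma_n/\tau_n\to0,\qquad n\,\omega(h_n)\le d_n\sigma_n\tau_n.
\end{equation}
The last condition can be met because, for fixed $n$, $\omega(n\sigma^3/\tau_n)=o(\sigma)$ as $\sigma\to0$. Define $f_r$ by
\[
f_r(0)=0,\qquad f_r'=\sum_{n\ge0}(\sigma_n-\sigma_{n+1})\chi_n\ \text{ on }[0,\tfrac12],\qquad f_r(1-u)=f_r(u).
\]
Then $f_r$ is smooth and concave, with $f_r''(0)<0$ and $f_r'=\sigma_n$ on $J_n$. Its only maximum point is $1/2$, where all its derivatives vanish.

Let $a=f_r(3/16)/2$. Choose a smooth concave $f_\ell$, vanishing at $0$ and $1$, with $f_\ell(u)=u+a$ on $[a,1/2]$, and with $f_\ell''<0$ at $0$ and at its maximum point. For $d=\ell,r$, the function $v_d=f_d(u)/u$ is smooth. It is strictly decreasing, since $u^2v_d'(u)=\int_0^uyf_d''(y)\dd y<0$.

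\smallskip\noindent\textbf{Step 2: the exact solution.}
Set $\beta(t)=m_n+d_n\cos(t/\sigma_n)$ for $t\in[1-\tau_n,1-\tau_{n+1}[$, and
\[
\rho_o(x)=\begin{cases}f_r(\beta(-x))-a&-1<x<0,\\a&-4<x\le-1,\\0&\text{otherwise.}\end{cases}
\]
The variation of $f_r\circ\beta$ on the $n$-th interval is at most $d_n\tau_n$, and its jump at $1-\tau_n$ is $O(4^{-n})$. Hence $\rho_o\in\BV$. On $]-4,0[$, it takes values in $[a,1/2]$.

For $x<0$, the solution has a shock from $0$ to $a$ along $x=-4+2t$, and equals $\rho_o(x-t)$ to the right of this shock. For $x>0$, it equals $\beta(t-x/\sigma_n)$ in the strip where $t-x/\sigma_n\in[1-\tau_n,1-\tau_{n+1}[$. To the right of the $n$-th strip lies a rarefaction fan centred at $(t,x)=(1-\tau_n,0)$, with speeds between $\sigma_n$ and $\sigma_{n-1}$, possibly bordered by contact discontinuities. It connects this strip to the previous one, or to the state $0$ if $n=1$.

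This is a Kru\v zkov solution on each half line. Its traces $\rho^\pm$ at $x=0$ satisfy $f_\ell(\rho^-)=f_r(\rho^+)=F^*(\rho^-,\rho^+)$. Consequently
\begin{multline*}
q_r(\rho^+,c_r)-q_\ell(\rho^-,c_\ell)\\
\le\mathcal R(c_\ell,c_r)+\bigl(\sgn(\rho^+-c_r)-\sgn(\rho^--c_\ell)\bigr)\bigl(F^*(\rho^-,\rho^+)-F^*(c_\ell,c_r)\bigr).
\end{multline*}
The last product is non positive, by the monotonicity of $F^*$. Thus~\eqref{eq:ent} holds, and $\rho$ is the entropy solution.

We now drop the index $n$ from $m$, $d$, $\sigma$, $\tau$, $h$, and set $X=\sigma\tau$. On $[X/2,X]$ we have $\rho(1,x)=m+d\cos(1/\sigma-x/\sigma^2)$. The number of periods in this interval tends to infinity, by~\eqref{eq:choice}. Hence
\begin{equation}\label{eq:exact}
\int_{X/2}^X(\rho(1,x)-m)^+\dd x=(1+o(1))\frac{d\,X}{2\pi}\qquad\text{as }n\to\infty.
\end{equation}

\smallskip\noindent\textbf{Step 3: the numerical solution.}
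We compare $\rho_\Delta$ with an explicit solution of the scheme. Let $\nu=1-e^{-ih/\sigma}$ and $\zeta=(1-\nu/\sigma)^{-1}$. Since $|\nu|^2=2\re\nu$ and $\lambda\le1$,
\[
|1-\lambda\nu|\le1,\qquad|\zeta|^{-2}=1+(1-\sigma)|\nu|^2/\sigma^2\ge1.
\]
Set $Z_k=h^{-1}\int_{I_k}e^{ix/\sigma}\dd x$ for $k\le-1$, and $Z_k=\zeta^{k+1}Z_{-1}$ for $k\ge0$. Then $|Z_k|\le1$, and $Z_k-Z_{k-1}$ equals $\nu Z_k$ for $k\le-1$ and $\nu Z_k/\sigma$ for $k\ge0$. At the time step $N$, define
\[
U_k^N=m+d\re\bigl((1-\lambda\nu)^NZ_k\bigr)\in J_n,\qquad\bar\rho_k^N=\begin{cases}f_r(U_k^N)-a&k\le-1,\\U_k^N&k\ge0.\end{cases}
\]
For every $k$, the numerical flux of $\bar\rho^N$ at $x_{k+1}$ is $f_r(U_k^N)=f_r(m)+\sigma(U_k^N-m)$. The formulas for $Z_k-Z_{k-1}$ then show that $\bar\rho^{N+1}=\mathcal T\bar\rho^N$.

By~\eqref{eq:choice}, $|\nu|^2/\sigma^2\sim h^2/\sigma^4=(n\sigma/\tau)^2\to0$. On $[X/2,X]$ we thus have, for all $N$,
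\begin{equation}\label{eq:damp}
|\bar\rho^N-m|\le d\,|\zeta|^{X/(2h)}=d\exp\Bigl(-(1+o(1))\frac{h\tau}{4\sigma^3}\Bigr)=d\,e^{-(1+o(1))n/4}.
\end{equation}

On $x>0$ we have $\rho^0=0\le\bar\rho^0$. On $x<0$, $\bar\rho^0$ consists of the cell averages of $f_r(m+d\cos(x/\sigma))-a$. This function is at least $\rho_o$, except on $]-1,-1+\tau_{n+1}]$, where $\rho_o$ exceeds it by at most $f_r(1/2)-f_r(\min J_n)\le\sigma$. Since the scheme does not increase the norm of the positive part of a difference,
\[
\|(\rho^N-\bar\rho^N)^+\|\le\sigma\tau_{n+1}=d\,X/n\qquad\text{for all }N.
\]
Together with~\eqref{eq:damp}, this gives $\int_{X/2}^X(\rho_\Delta(1,x)-m)^+\dd x=o(d\,X)$. By~\eqref{eq:exact} and~\eqref{eq:choice}, we conclude that
\[
\|\rho_\Delta(1)-\rho(1)\|\ge(1+o(1))\frac{d\,X}{2\pi}\ge(1+o(1))\frac n{2\pi}\,\omega(h_n).\qedhere
\]
\end{proof}

\subsection{A contact discontinuity: the exponent \texorpdfstring{$1/2$}{1/2}}

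The optimality of~\eqref{eq:half} in the class {\bf(H)} follows from the classical example for linear advection, see~\cite{TT}. Take on both sides the flux $f_\ell$ of the previous proof, which satisfies {\bf(H)} with $p=1$. Let $\rho_o=a$ for $x<0$ and $\rho_o=1/2$ for $x>0$. Then $\rho(t,x)=\rho_o(x-t)$, and Algorithm~\ref{alg} is the linear upwind scheme. If $K_n$ is a binomial random variable with parameters $n$ and $\lambda$, then $\rho_k^n=a+(\frac12-a)\,\mathbb P(K_n\le k)$. Therefore
\[
\|\rho_\Delta(t^n)-\rho(t^n)\|=(\tfrac12-a)\,h\,\mathbb E|K_n-n\lambda|.
\]
For $n=\lfloor1/\dt\rfloor$, the central limit theorem shows that this is asymptotic to a positive multiple of $\sqrt h$.

\end{document}
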